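\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}{Problem}
\DeclareMathOperator{\lk}{lk}

\begin{document}
\title{Mappable cubulations, stellar moves and a theorem of Funar}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 57Q15, Secondary 52B70}
\begin{abstract}
Funar proved that the cubulations of a closed PL manifold which admit a
combinatorial map to a cubic lattice are all related by bubble moves.
We give a short combinatorial proof, which needs only the stellar theorem of
Alexander and Newman and the elements of PL topology. The main point is that
the product of a bubble move with the cubical cone over any PL sphere or ball,
shellable or not, is a composition of bubble moves.
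\end{abstract}
\maketitle

\section{Introduction and statement of results}
\subsection{Outline}
By a theorem of Alexander and Newman, two finite simplicial complexes are PL
homeomorphic if and only if they are related by stellar subdivisions, their
inverses and isomorphisms (\cite{Al}, see \cite[Theorem 4.5]{Li}). For closed
manifolds Pachner (\cite{Pa}) reduced these to finitely many moves, which have
an evident cubical counterpart.

As in \cite{Fu}, a {\em cubical complex} is made of cubes glued along faces.
Each cube is embedded, but two cubes may meet in several faces. A
{\em cubulation} of a PL manifold is a cubical complex PL homeomorphic to it.
Split the facets of an $(n+1)$-cube into two balls. A {\em bubble move}
replaces a copy of the first ball in a cubulated $n$-manifold by the second.
Habegger raised the following question (\cite[Problem 5.13]{Ki}).

\begin{problem}
Do bubble moves connect all cubulations of a closed PL manifold?
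\end{problem}

They do not, because they preserve the parity of the number of $n$-cubes.
However Funar (\cite{Fu}) found a large class of cubulations for which the
answer is positive. The purpose of this note is to prove his theorem in a
simpler way.

\subsection{Mappable cubulations}
A cubulation is {\em mappable} if it has a map to some ${\bf R}^N$ which sends
each cube isometrically onto a cube of the unit lattice.

\begin{theorem}[{\cite[Theorem 1.5]{Fu}}]\label{main}
Any two mappable cubulations of a closed PL manifold are related by bubble
moves.
\end{theorem}

A triangulation $T$ gives a cubulation $C(T)$, in which each $k$-simplex is cut
into $k+1$ cubes. We show that a stellar move on $T$ changes $C(T)$ by bubble
moves, and that a mappable cubulation is related by bubble moves to $C(T)$,
where $T$ is its barycentric subdivision. Both facts come from one operation:
pushing a cubulation across the product of a cube and a manifold. This
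operation is reduced to bubble moves in Sections 2 and 3, and it is applied in
Section 4.

\subsection{Earlier work}
The proof in \cite{Fu} first makes the two cubulations embeddable. It then
joins them by an ambient isotopy, approximates the isotopy in a fine lattice and
analyses the jumps of the approximation. A separate argument compares a
cubulation with its iterated doubles.

The same paper attaches to each cubulation a bordism class of immersions, and
conjectures that this invariant is complete. The conjecture was proved for
surfaces in \cite{Fu2}, and in general by Adiprasito and Liu (\cite{AL}). Their
theorem is stronger than Theorem \ref{main}, and we do not reprove it. Its proof
starts from a cubulated cobordism and subdivides it until it can be shelled.
This uses the shellability of PL spheres after derived subdivisions
(\cite{AB}), a collapsibility theorem, and a cubical form of Whitehead's
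neighborhood theorem.

The argument below needs no isotopy, approximation, or theorem on shellings or
collapses. They are replaced by Lemma \ref{rules}(3) and its consequence
Proposition \ref{cones}, which seem to be new. The constructions themselves are
known. The complexes $\Gamma(L)$ and $C(L)$ are the $\mathrm{cc}(L)$ and
$\mathrm{cub}(L)$ of \cite{BP}, see also \cite{SS}. Bubble moves are multiplied
by an interval in \cite{Fu}. The complex $Y$ of Section 4 is the cubical derived
subdivision of \cite{AL}, continued down to the vertices. Its steps, known as
pillowings in mesh generation, are realized directly in \cite{AL} when the links
are shellable, and otherwise by appeal to the main theorem there. Finally the
complexes $X_j$ are instances of a construction of Babson and Chan
(\cite[\S 6]{BC}).

\section{Products of bubble moves}
\subsection{Realizable pairs}
Manifolds are compact and PL, and $I=[0,1]$. A pure subcomplex is identified
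with the mod 2 sum of its top cells. Thus $+$ denotes addition mod 2, and
$\partial$ obeys the Leibniz rule.

We apply bubble moves only to embedded balls, so that the result is again a
cubical complex. The moves preserve the PL type of a manifold and do not affect
its boundary. We write $X\sim X'$ if bubble moves turn $X$ into $X'$, up to an
isomorphism which is the identity on the boundary. The same moves can then be
performed in any cubulated manifold of the same dimension which contains $X$ as
a subcomplex.

A {\em pair} is a cubulated manifold $E$ together with a subcomplex $E^-$, its
{\em bottom}, which is a codimension zero submanifold of $\partial E$, possibly
empty. Its {\em top} is $E^+=\partial E+E^-$. The product of two pairs is the
pair given by
\[ (E\times F)^{\pm}=E^{\pm}\times F\;\cup\;E\times F^{\pm}. \]
A {\em cube pair} is a cube whose bottom is any union of facets. It is a
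{\em bubble} if some facet lies in the bottom while the opposite one lies in the
top. The bottom and the top are then balls, since each is a facet with a collar
attached along part of its boundary (cf.\ \cite[Lemma 1]{BEE}).

\begin{definition}
A pair $Z$ is {\em realizable} if $Z^-\sim Z^+$. A pair $E$ is {\em good} if
$Q\times E$ is realizable for every bubble $Q$, of any dimension.
\end{definition}

Bubbles are realizable. Suppose that a realizable $(n+1)$-dimensional pair $Z$
and an $n$-manifold $X$ lie in one cubical complex, and that $X\cap Z=Z^-$.
Replacing $Z^-$ by $Z^+$ gives $X\sim X+\partial Z$, and we say that $X$ is
{\em pushed across} $Z$. This can be iterated.

\begin{lemma}\label{sweep}
Let an $n$-manifold $X$ and realizable $(n+1)$-dimensional pairs
$Z_1,\dots,Z_m$ lie in one cubical complex. Suppose that no $n$-cube lies in two
of the bottoms, and that for all $i$
\[ Z_i\cap(X\cup Z_1\cup\dots\cup Z_{i-1})=Z_i^-
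\subset X\cup\partial Z_1\cup\dots\cup\partial Z_{i-1}. \]
Then $X\sim X+\sum_i\partial Z_i$.
\end{lemma}

\begin{proof}
An $n$-cube of $Z_i^-$ lies in exactly one of
$X,\partial Z_1,\dots,\partial Z_{i-1}$. Indeed, if it were in two of them, it
would lie in the bottom $Z_k^-$ corresponding to the later one. Hence
$X+\sum_{k<i}\partial Z_k$, which is a manifold by induction, meets $Z_i$
exactly in $Z_i^-$. Push it across $Z_i$.
\end{proof}

\subsection{Good pairs}
A pair $E$ is a {\em stack} of pairs $E_1,\dots,E_m$ of the same dimension if
$E=\bigcup E_i$ and $E_i\cap(E^-\cup E_1\cup\dots\cup E_{i-1})=E_i^-$ for all
$i$.

\begin{lemma}\label{rules}
\begin{enumerate}
\item A stack of realizable pairs is realizable, and a stack of good pairs is
good.
\item Cube pairs are good, and so is the product of a cube pair and a good pair.
\item If $E\sim F$, $E^-=F^-$ and $F$ is good, then $E$ is good.
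\end{enumerate}
\end{lemma}

\begin{proof}
(1) Distinct $E_i$ share no top cube, and a codimension one cube of $E$ lies in
two top cubes, or in only one if it is in $\partial E$. So Lemma \ref{sweep}
applies with $X=E^-$, and gives $E^-\sim E^-+\partial E=E^+$. For the second
claim observe that $Q\times E$ is a stack of the pairs $Q\times E_i$.

(2) The product of a bubble and a cube pair is a bubble.

(3) It is enough to treat one move. Thus $F=E+\partial R$, where $R$ is a bubble
glued to $E$ along $R^-$, and $F\cap R=R^+$. Let $Q$ be a bubble. The balls
$Q^-$ and $Q^+$, taken with empty bottom, are stacks of cube pairs, because two
facets of a cube are disjoint or meet in a common facet. Hence they are good,
and the products $Q^{\pm}\times R$ are realizable:
\[ Q^{\pm}\times R^-\;\sim\;Q^{\pm}\times R^++\partial Q^{\pm}\times R. \]
Inside $Q\times(E\cup R)$, push $(Q\times E)^-$ across $Q^-\times R$, then
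across $Q\times F$, and then backwards across $Q^+\times R$. Since
$Q^-\cap Q^+=\partial Q^-=\partial Q^+$, each product meets the current manifold
exactly in the part to be replaced, and we get
\begin{align*}
Q^-\times E+Q\times E^-
&\sim Q^-\times F+\partial Q^-\times R+Q\times E^-\\
&\sim Q^+\times F+\partial Q^+\times R+Q\times E^+\\
&\sim Q^+\times E+Q\times E^+.\qedhere
\end{align*}
\end{proof}

\section{Cubical cones}
\subsection{Cubical cones are good}
Let $L$ be a simplicial complex with vertex set $V$. Simplices are regarded as
sets of vertices, the empty set included. Define the cubical complexes
\[ \Gamma(L)=\{y\in I^V:\ \mathrm{supp}\,y\in L\},\qquad
N_v(L)=\{y\in\Gamma(L):\ y_v=1\}\cong\Gamma(\lk(v,L)). \]
For any set $U$ put $N_U(L)=\bigcup_{v\in U\cap V}N_v(L)$, and let
$C(L)=N_V(L)$. Vectors are extended by zero when vertices are added. Then
$\Gamma$ commutes with unions and intersections, and it turns joins into
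products.

The vertices of $\Gamma(L)$ correspond to the simplices of $L$. Triangulate each
cube by the chains of such simplices. This identifies $C(L)$ with the
barycentric subdivision of $L$, the complex $\Gamma(L)$ with the cone over it,
and $N_U(L)$ with the derived neighborhood of the subcomplex spanned by $U$. If
$L$ is a manifold, then $N_U(L)$ is therefore a codimension zero submanifold of
$C(L)$ (\cite[Chapter 3]{RS}). If $L$ is a sphere or a ball, then $\Gamma(L)$ is
a ball and
\[ \partial\Gamma(L)=C(L)+\Gamma(\partial L), \]
where the last term is absent for a sphere. We denote by $\Gamma(L,U)$ the pair
$\Gamma(L)$ with bottom $N_U(L)$. The complex $\{\emptyset\}$ counts as the
$(-1)$-sphere and as the boundary of a vertex. Its cone is a point.

\begin{proposition}\label{cones}
If $L$ is a PL sphere or ball, then $\Gamma(L,U)$ is good for every $U$.
\end{proposition}

\begin{corollary}\label{manifolds}
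If $S$ is a triangulated manifold, possibly with boundary, then $C(S)$ with
empty bottom is good.
\end{corollary}

Indeed, once the vertices are ordered, $C(S)$ is a stack of the pairs
$N_v(S)\cong\Gamma(\lk(v,S),\{u:u<v\})$.

\subsection{Stellar moves}
We write a stellar move $L\to L'$ in the symmetric form of
\cite[Definition 5.1]{Li}. There are a simplex $\Delta=\alpha\sqcup\beta$, with
$\alpha$ and $\beta$ nonempty, and a join $J=\Delta*K$, such that the move
replaces
\[ J^-=\partial\alpha*\beta*K=L\cap J\qquad\mbox{by}\qquad
J^+=\alpha*\partial\beta*K=L'\cap J. \]
In particular $L\cup J=L'\cup J$. For a subdivision $\alpha$ is the new vertex,
and for an inverse subdivision $\beta$ is the deleted vertex. If $L$ is a
manifold then $K$, being a link in $L$ or $L'$, is a sphere or a ball of smaller
dimension. It is a sphere if $L$ is closed.

In $\Gamma(J)=I^{\Delta}\times\Gamma(K)$, the subcomplex $\Gamma(J^-)$ is given
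by the condition that $y_a=0$ for some $a\in\alpha$. Let $w$ be a vertex of $J$.
Put $K_w=K$ if $w\in\Delta$, and $K_w=\lk(w,K)$ otherwise. Setting $y_w=1$ we
read off the following.

\begin{lemma}\label{block}
Let $W$ be a set of vertices with $w\notin W$. Give $N_w(J)$ as bottom its
intersection with $\Gamma(J^-)\cup N_W(J)$. Then it is the product of
$\Gamma(K_w,W)$ and the cube pair $I^{\Delta\setminus w}$ with bottom
\[ \bigcup_{a\in\alpha\setminus w}\{y_a=0\}\;\cup
\bigcup_{u\in W\cap\Delta}\{y_u=1\}. \]
The same holds with $J^+$ and $\beta$ in place of $J^-$ and $\alpha$.\qed
\end{lemma}

\subsection{The proof of Proposition \ref{cones}}
By the theorem of Alexander and Newman, stellar moves turn $L$ into a simplex or
into the boundary of a simplex. We use induction first on $\dim L$ and then on
the number of these moves. If no move is needed, then $\Gamma(L)$ is a cube or a
union of facets of a cube. Its top cubes, in any order, exhibit $\Gamma(L,U)$ as
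a stack of cube pairs.

Otherwise let $L\to L'$ be the first move. The pair $\Gamma(J)$ with bottom
$\Gamma(J^-)$ is the product of a bubble $I^{\Delta}$ and of
$\Gamma(K,\emptyset)$, which is good by induction. Pushing $\Gamma(L)$ across it
we obtain
\[ \Gamma(L)\;\sim\;F=\Gamma(L')+C(J)+\Gamma(\Delta*\partial K), \]
where the last term is absent if $K$ is a sphere. By Lemma \ref{rules}(3) it
suffices to show that $F$, with bottom $N_U(L)$, is good. It is a stack of the
following pieces.
\begin{enumerate}
\item The $N_w(J)$ with $w\in U$, in any order. Such a piece meets $N_U(L)$ in
$N_w(J)\cap\Gamma(J^-)$, so its bottom is as in Lemma \ref{block}, with $W$ the
set of vertices already used. Together with $N_U(L)$ these pieces form
$N_U(L\cup J)=N_U(L')\cup N_U(J)$.
\item The cone $\Gamma(L')$. Its bottom is $N_U(L')$.
\item The $N_w(J)$ with $w\notin U$, in any order. Such a piece is attached to
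$\Gamma(L')\cup N_W(J)$, with $W$ again the set of vertices already used. Its
bottom is as in the $J^+$ case of Lemma \ref{block}.
\item If $K$ is a ball, $\Gamma(\Delta*\partial K)=I^{\Delta}\times\Gamma(\partial K)$.
It meets $\Gamma(L')\cup C(J)$ in
$B\times\Gamma(\partial K)\cup I^{\Delta}\times C(\partial K)$, where $B$ is the
union of the facets $\{y_b=0\}$, $b\in\beta$, and $\{y_u=1\}$, $u\in\Delta$.
\end{enumerate}
The piece $\Gamma(L',U)$ is good by induction on the number of moves. Every
other piece is the product of a cube pair and a pair $\Gamma(A,W)$, where $A$ is
a sphere or a ball with $\dim A<\dim L$. These are good by induction on the
dimension and Lemma \ref{rules}(2). Hence $F$ is good by Lemma
\ref{rules}(1).\qed

\section{The proof of Theorem \ref{main}}
\subsection{Reduction to triangulations}
Let $P$ be a cubulation of a closed $n$-manifold $M$ and let $T$ be its
barycentric subdivision. The vertices of $T$ are the (centers of the) cubes of
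$P$, and its simplices are the chains of cubes. For a cube $\rho$ let
$L_\rho\subset T$ be spanned by the cubes which strictly contain $\rho$. This is
a sphere of dimension $n-\dim\rho-1$, and $D_\rho=\{\rho\}*L_\rho$ is the cell
dual to $\rho$. Put
\[ Y=\sum_{\rho}\rho\times C(D_\rho)\;\subset\;P\times C(T). \]

\begin{proposition}\label{stellar}
If $L$ and $L'$ are PL triangulations of $M$, then $C(L)\sim C(L')$.
\end{proposition}

\begin{proposition}\label{derived}
For every cubulation $P$ we have $P\sim Y$.
\end{proposition}

\begin{proposition}\label{inflate}
If $P$ is mappable, then $Y\sim C(T)$.
\end{proposition}

Thus two mappable cubulations $P,P'$ of $M$, with barycentric subdivisions
$T,T'$, satisfy $P\sim C(T)\sim C(T')\sim P'$. This is Theorem \ref{main}.

Below $\sigma\succ\rho$ means that $\rho$ is a facet of the cube $\sigma$. For
$0\neq y\in\Gamma(T)$ we denote by $\min y$ the smallest cube in the chain
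$\mathrm{supp}\,y$. So $y\in\Gamma(D_\rho)$ if and only if $\rho\subset\min y$.

\subsection{The proof of Proposition \ref{stellar}}
We may assume that $L\to L'$ is one stellar move. Order the vertices of $J$ so
that those of $\beta$ come first and those of $\alpha$ last. Then $C(J)$, with
bottom $C(J^-)$ and top $C(J^+)$, is a stack of the pairs $N_w(J)$ of Lemma
\ref{block}, where $W=\{u:u<w\}$.

Their cube factors are bubbles. If $w\notin\alpha$, the bottom contains
$\{y_a=0\}$ but not $\{y_a=1\}$ for $a\in\alpha$. If $w\in\alpha$, it contains
$\{y_b=1\}$ but not $\{y_b=0\}$ for $b\in\beta$. By Proposition \ref{cones} each
$N_w(J)$ is realizable, and hence so is $C(J)$. Pushing $C(L)$ across it gives
$C(L')$.\qed

\subsection{The proof of Proposition \ref{derived}}
In $P\times\Gamma(T)$ consider $X=P\times 0$ and the pairs
\[ Z_\rho=\rho\times\Gamma(D_\rho)=(\rho\times I)\times\Gamma(L_\rho),\qquad
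Z_\rho^-=\rho\times\Gamma(L_\rho), \]
listed by decreasing dimension of $\rho$. Each is the product of the bubble
$\rho\times I$, with bottom $\rho\times0$, and of $\Gamma(L_\rho,\emptyset)$. So
it is realizable by Proposition \ref{cones}.

Let us check the hypotheses of Lemma \ref{sweep}. A point $(x,y)$ of
$Z_\rho\setminus Z_\rho^-$ has $\min y=\rho$, so it lies neither in $X$ nor in
an earlier $Z_\sigma$. Further $Z_\rho^-=\rho\times 0\subset X$ if $\dim\rho=n$,
and otherwise
\[ Z_\rho^-=\sum_{\sigma\succ\rho}\rho\times\Gamma(D_\sigma)
\subset\bigcup_{\sigma\succ\rho}\partial Z_\sigma. \]
An $n$-cube of $Z_\rho^-$ has first factor $\rho$, so it lies in no other
bottom.

The same formulas show that
$\sum_\rho Z_\rho^-=X+\sum_\sigma\partial\sigma\times\Gamma(D_\sigma)$. Since
\[ \partial Z_\rho=\rho\times C(D_\rho)+Z_\rho^-+\partial\rho\times\Gamma(D_\rho), \]
the lemma gives $X\sim X+\sum_\rho\partial Z_\rho=Y$.\qed

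\subsection{The proof of Proposition \ref{inflate}}
Compose the map $P\to{\bf R}^N$ with the folding
$t\mapsto\mathrm{dist}(t,2{\bf Z})$ in each coordinate. We obtain a map
$f=(f_1,\dots,f_N):P\to I^N$ which sends each cube isomorphically onto a face.
We will pass from $C(T)$ to $Y$ by thickening the hypersurfaces
$\{f_j=\frac12\}$ one after the other.

For $0\leq j\leq N$ and a face $F=F_1\times\dots\times F_j$ of $I^j$, let $S_F$
be the set of points at which, for all $i\leq j$,
\[ f_i\leq\tfrac12\ \mbox{ if }F_i=0,\qquad
f_i=\tfrac12\ \mbox{ if }F_i=I,\qquad
f_i\geq\tfrac12\ \mbox{ if }F_i=1. \]
On each simplex of $T$ the function $f_i-\frac12$ is affine and does not take
both signs. Hence $S_F$ is the subcomplex of $T$ spanned by those cubes $\sigma$
for which $F\subset(f_1,\dots,f_j)(\sigma)$.

An interior point $x$ of a cube $\sigma$ has a neighborhood
$\mathrm{int}\,\sigma\times{\bf R}^{n-\dim\sigma}$ in $P$. The functions $f_i$
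with $f_i(x)=\frac12$ are distinct coordinates of the first factor. Therefore
$S_F$ is a manifold of dimension $n-\dim F$, possibly empty, and for fixed $j$
these manifolds have disjoint interiors. The same charts show that the complexes
$C_F=C(S_F)$ satisfy
\begin{equation}\label{strata}
\partial C_F=\sum_{G\succ F}C_G,\qquad\qquad
C_F=C_{F\times0}+C_{F\times1}\quad(j<N),
\end{equation}
where $G$ runs over faces of $I^j$. Define
\[ X_j=\sum_{F\subset I^j}F\times C_F\;\subset\;I^j\times C(T). \]
Then $X_0=C(T)$. Over a point $y\in C(T)$ the fiber of $Y$ is the cube $\min y$,
and the fiber of $X_N$ is $f(\min y)$. So $f\times\mathrm{id}$ is an isomorphism
$Y\to X_N$. It remains to prove that $X_{j-1}\sim X_j$, and by induction we may
assume that $X_{j-1}$ is a manifold.

In $I^j\times C(T)$ consider $X=X_{j-1}\times0$ and the pairs
\[ Z_F=(F\times I)\times C_{F\times1},\qquad
Z_F^-=(F\times0\;\cup\;\partial F\times I)\times C_{F\times1}, \]
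where $F$ runs over the faces of $I^{j-1}$ by increasing dimension. The first
factor is a bubble with top $F\times 1$, so $Z_F$ is realizable by Corollary
\ref{manifolds}.

Again Lemma \ref{sweep} applies. Projecting to $I^j$ one sees that $X$ and the
earlier $Z_G$ meet $Z_F$ only within $Z_F^-$. By (\ref{strata}) we have
$F\times0\times C_{F\times1}\subset X$, and
$G\times I\times C_{F\times1}\subset\partial Z_G$ for every facet $G$ of $F$.
The last factor of an $n$-cube of $Z_F^-$ is a top cube of $C_{F\times1}$, and
this determines $F$.

Finally (\ref{strata}) gives
\begin{align*}
\partial Z_F={}&F\times0\times C_{F\times1}+F\times1\times C_{F\times1}
+F\times I\times C_{F\times I}\\
&+\partial F\times I\times C_{F\times1}
+\sum_{G\succ F}F\times I\times C_{G\times1}.
\end{align*}
The terms of the second line cancel when we sum over $F$. Adding
$X=\sum_F F\times0\times(C_{F\times0}+C_{F\times1})$ we obtain
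$X\sim X+\sum_F\partial Z_F=X_j$. This proves Proposition \ref{inflate}, and
with it Theorem \ref{main}.\qed

\end{document}
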